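\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Quad}{Quad}

\title{The Minimum Distance of Completely Regular Codes in Graphs of Forms and Bipartite Dual Polar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

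\begin{document}
\maketitle

\begin{abstract}
A code in a distance-regular graph is \emph{completely regular} if the partition of the vertices by their distance from the code is equitable. It has long been expected that, trivial examples aside, such codes cannot have large minimum distance; for Hamming graphs this goes back to a conjecture of Neumaier. We prove the corresponding statement for several classical families of graphs over finite fields, with no assumption of linearity or symmetry. A completely regular rank-metric code has minimum distance at most $3$, and this is best possible. In the bipartite dual polar graphs, which are the $q$-analogues of the hypercubes, and in the half dual polar, alternating forms and quadratic forms graphs, the minimum distance of a completely regular code is bounded by a constant that depends on neither the field nor the dimension.

\medskip\noindent{\it Keywords:}\quad codes in graphs; completely regular codes; distance-regular graphs; rank metric; dual polar graphs; quadratic forms.

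\medskip\noindent{\it MSC Classification:}\quad 05E30; 51E20; 94B25; 94B65
\end{abstract}

\section{Introduction}\label{intro}

Let $\Sigma$ be a distance-regular graph. A \emph{code} in $\Sigma$ is a non-empty set $\Gamma$ of vertices, its \emph{codewords}. If $|\Gamma|\geq2$, the \emph{minimum distance} $\delta$ of $\Gamma$ is the least distance between two distinct codewords. We write $\Gamma_i$ for the set of vertices at distance $i$ from $\Gamma$. The non-empty sets $\Gamma=\Gamma_0,\Gamma_1,\dots,\Gamma_\rho$ are the \emph{cells} of the code, and $\rho$ is its \emph{covering radius}.

\begin{definition}\label{defcr}
A code $\Gamma$ is \emph{completely regular} if there are integers $c_i,a_i,b_i$ such that every vertex of $\Gamma_i$ has exactly $c_i$ neighbours in $\Gamma_{i-1}$, $a_i$ neighbours in $\Gamma_i$ and $b_i$ neighbours in $\Gamma_{i+1}$.
\end{definition}

These codes were introduced by Delsarte \cite{del73}; the equivalent definition above is due to Neumaier \cite{neu}. They include the perfect, uniformly packed and completely transitive codes. Very few of the known examples correct more than one or two errors. Neumaier conjectured that the only ones in Hamming graphs with $\delta\geq8$ are the binary repetition codes and the extended binary Golay code. Borges, Rif\`a and Zinoviev \cite{brz} found another with $\delta=8$, and the conjecture now is that $\delta\leq 8$ apart from the repetition codes; see the survey \cite{brzsurvey}. Delsarte had asked about such codes in Johnson graphs, where they appear to be equally scarce.

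This scarcity led Liebler and Praeger \cite{lp} to replace complete regularity by a local symmetry condition. Under that condition large minimum distance is possible: for example, Bamberg, Devillers, Ioppolo and Praeger \cite{bdip} used quadratic forms over $\F_2$ to construct strongly incidence-transitive codes whose minimum distances are unbounded. An account of this programme, including codes in the $q$-analogues of the Johnson and Hamming graphs, is given in \cite{hp}. Here we return to the question behind it: \emph{can a completely regular code have large minimum distance?}

Much is known in the special case of perfect codes. Chihara \cite{chi} proved nonexistence theorems for perfect codes in the classical distance-regular graphs over finite fields, and Martin and Zhu \cite{mz} gave a short proof for the Grassmann and bilinear forms graphs. Delsarte's conjecture on perfect codes in Johnson graphs was settled only recently \cite{ezz,zz}. For a perfect code, however, all the numbers $a_i,b_i,c_i$ are determined by $\Sigma$ and $\delta$. For a general completely regular code only those with index up to about $\delta/2$ are determined, and there may be arbitrarily many others.

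We answer the question for the following graphs; see \cite[Chapter 9]{bcn} for details. Throughout, $q$ is a prime power and $[i]=(q^i-1)/(q-1)$.
\begin{itemize}
\item The \emph{bilinear forms graph} $H_q(d,n)$, where $d\leq n$, has as vertices the $d\times n$ matrices over $\F_q$. The distance between two matrices is the rank of their difference, so its codes are the \emph{rank-metric codes}.
\item The \emph{bipartite dual polar graph} $D_n(q)$ has as vertices the $n$-dimensional totally singular subspaces for a hyperbolic quadratic form on $\F_q^{2n}$, adjacent when they meet in dimension $n-1$. Its intersection numbers become those of the $n$-cube on putting $q=1$. Its halved graphs are the \emph{half dual polar graphs}.
\item The \emph{alternating forms graph} $\Alt_n(q)$ has as vertices the alternating forms on $\F_q^n$, adjacent when their difference has rank $2$.
\item The \emph{quadratic forms graph} $\Quad_n(q)$ has as vertices the quadratic forms on $\F_q^n$, adjacent when their difference has rank $1$ or $2$.
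\end{itemize}

\begin{theorem}[Main Theorem]\label{mainthm}
There is an absolute constant $\delta_0$ with the following property. Let $\Gamma$ be a completely regular code in $\Sigma$, with at least two codewords and with minimum distance $\delta$.
\begin{enumerate}[(a)]
\item If $\Sigma$ is a bilinear forms graph, then $\delta\leq3$.
\item If $\Sigma$ is a distance-regular graph with the intersection numbers of $D_n(q)$, a halved graph of such a graph, an alternating forms graph or a quadratic forms graph, then $\delta\leq\delta_0$.
\end{enumerate}
\end{theorem}

To our knowledge, no bound independent of the diameter was known for any of these families.

\begin{remark}\label{remmain}
Some comments on sharpness and scope are in order.
\begin{enumerate}[(a)]
\item The bound in Theorem~\ref{mainthm}(a) is attained for every $q$ and all $n\geq d\geq3$. Indeed, there are linear maximum rank distance codes with $\delta=3$, and their duals have only two nonzero ranks \cite{del78}. They are completely regular by Delsarte's criterion that $\delta\geq2s-1$, where $s$ is the external distance \cite[Theorem 5.13]{del73}.

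\item We must have $\delta_0\geq6$. For $q$ even, the singular points of the hyperbolic space $\F_q^{12}$ can be partitioned by a set $\Gamma$ of $q^5+1$ vertices of $D_6(q)$ \cite{dye}, and then $\delta=6$. Counting points shows that a vertex of the other bipartite class is either adjacent to a codeword or at distance $3$ from exactly $q^2+1$ codewords. Hence $\Gamma$ is completely regular, with $(c_1,\dots,c_4)=(1,[2],(q^2+1)[3],[6])$. Our constant $\delta_0$ is effectively computable, but we have made no attempt to make it small.

\item Theorem~\ref{mainthm}(b) covers the Hemmeter graphs and their halves, the Ustimenko graphs, which are the distance-$1$-or-$2$ graphs of the symplectic dual polar graphs. Theorem~\ref{mainthm} also bounds the minimum distance of completely transitive codes in all the graphs listed, without using the classification of finite simple groups.

\item We do not settle the question for the Johnson and Hamming graphs themselves. Our proofs need eigenvalues that grow geometrically, and those graphs do not have them. The other classical families, such as the non-bipartite dual polar graphs and the Hermitian forms graphs, are not treated here.
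\end{enumerate}
\end{remark}

Both parts of the proof start from the same observation. Because the eigenvalues of $\Sigma$ are widely spaced, roughly the $\delta$ smallest of them must be eigenvalues of the code. In the rank metric this forces additional regularity, which leads to an impossible divisibility condition. In the other graphs we use a count. Only about $\delta/2$ of the small eigenvalues are accounted for by the cells close to the code, and we prove that the remaining cells, however many there are, can supply only a bounded number more.

Section~\ref{background} collects the general theory that we need, and Section~\ref{bilinear} deals with the bilinear forms graphs. In Section~\ref{blocks} we describe a system of cliques common to the halved graphs and the graphs of alternating and quadratic forms. We use it in Section~\ref{cells} to bound the number of small eigenvalues of a completely regular code from above. Section~\ref{large} derives the consequences of large minimum distance, and Section~\ref{proofmain} completes the proof of Theorem~\ref{mainthm}.

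\section{Background on completely regular codes}\label{background}

Let $\Sigma$ have valency $k$, diameter $D$ and adjacency matrix $A$. We write $B_i$ and $C_i$ for the intersection numbers of $\Sigma$, keeping $b_i$ and $c_i$ for those of a code. For an eigenvalue $\theta$ of $\Sigma$, let $E_\theta$ be the orthogonal projection onto its eigenspace, and let $P(\theta)$ be its multiplicity divided by the number of vertices. For a code $\Gamma$ with characteristic function $\one_\Gamma$, put
\[
\mu(\theta)=\|E_\theta\one_\Gamma\|^2/|\Gamma|.
\]
Both $P$ and $\mu$ are probability distributions on the spectrum of $\Sigma$. Up to normalisation, $\mu$ is Delsarte's dual distribution. The two lemmas of this section are standard.

\begin{lemma}\label{moments}
For every code $\Gamma$ with $|\Gamma|\geq2$ and every real polynomial $r$,
\[
\sum_\theta r(\theta)\bigl(\mu(\theta)-P(\theta)\bigr)=\frac1{|\Gamma|}\sum_{\Delta\neq\Delta'}r(A)_{\Delta\Delta'},
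\]
where the last sum is over ordered pairs of distinct codewords. Both sides vanish if $\deg r<\delta$.
\end{lemma}

\begin{proof}
We have $\sum r(\theta)\mu(\theta)=\langle r(A)\one_\Gamma,\one_\Gamma\rangle/|\Gamma|$, while every diagonal entry of $r(A)$ equals $\sum r(\theta)P(\theta)$.
\end{proof}

Suppose now that $\Gamma$ is completely regular, and let $\Lambda$ be the space of real functions that are constant on each cell. This space is $A$-invariant. In the orthonormal basis $\one_{\Gamma_i}/\sqrt{|\Gamma_i|}$, the restriction $A|_\Lambda$ is a symmetric tridiagonal matrix with diagonal entries $a_i$ and positive off-diagonal entries $\sqrt{b_ic_{i+1}}$. Its eigenvalues are called the \emph{eigenvalues of $\Gamma$}. The last cell $\Gamma_\rho$ is also completely regular, with the same cells in reverse order. We call it the \emph{opposite code}, and write $\mu^*$ for its distribution.

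\begin{lemma}\label{basic}
Let $\Gamma$ be a completely regular code, and let $\chi$ be the characteristic polynomial of $A|_\Lambda$.
\begin{enumerate}[(a)]
\item The functions in $\Lambda$ supported on $\Gamma_0\cup\dots\cup\Gamma_j$ are the functions $r(A)\one_\Gamma$ with $\deg r\leq j$. The eigenvalues of $\Gamma$ are simple, and they are the $\theta$ with $\mu(\theta)>0$.
\item Every vertex of $\Gamma_i$ is at distance $i$ from exactly $c_1\cdots c_i/(C_1\cdots C_i)$ codewords.
\item For every eigenvalue $\theta$ of $\Gamma$ we have $\mu(\theta)\mu^*(\theta)\chi'(\theta)^2=\prod_{i<\rho}b_ic_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion of (a) follows from the tridiagonal form. It shows that $\one_\Gamma$ is a cyclic vector for $A|_\Lambda$, which gives the second. For (b), count the paths of length $i$ from the vertex to the code. For (c), the projection of $\Lambda$ onto the $\theta$-eigenspace is $\chi'(\theta)^{-1}\prod_{\theta'\neq\theta}(A-\theta'I)$, where $\theta'$ runs over the other eigenvalues of $\Gamma$. Its $(0,\rho)$-entry is $\chi'(\theta)^{-1}\prod_i\sqrt{b_ic_{i+1}}$. As the projection has rank one, the square of this entry is the product of the first and last diagonal entries, which are $\mu(\theta)$ and $\mu^*(\theta)$.
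\end{proof}

\section{Codes in bilinear forms graphs}\label{bilinear}

In this section $\Sigma=H_q(d,n)$, and $\Gamma$ is a completely regular code with $|\Gamma|\geq2$. We regard the vertices as linear maps $V\to W$, where $\dim V=d\leq n=\dim W$. A \emph{$t$-flat} is the set of all maps with a prescribed restriction to a subspace $S$ of codimension $t$ in $V$. It has $q^{tn}$ vertices and diameter $t$. We write $\qbinom lt$ for the Gaussian binomial coefficient, and $[l]!=[1][2]\cdots[l]$.

Fix a nontrivial additive character $\psi$ of $\F_q$. The characters of the vertex set are the maps $M\mapsto\psi(\operatorname{tr}ZM)$, for linear $Z:W\to V$. Let $U_l$ be the span of those with $\rank Z=d-l$. Let $\Pi_S$ be the operator that averages a function over each of the flats belonging to $S$. It fixes the character given by $Z$ if the image of $Z$ lies in $S$, and annihilates it otherwise. Hence
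\begin{equation}\label{flatsum}
\sum_{\operatorname{codim}S=t}\Pi_S\quad\text{acts on $U_l$ as the scalar}\quad\qbinom lt,
\end{equation}
and if $l<t$ then each function in $U_l$ sums to zero on every $t$-flat. Taking $t=1$ in \eqref{flatsum} shows that $U_l$ is the eigenspace of $A$ for $\theta_l=q^n[l]-[d]$. Thus $\theta_0<\theta_1<\dots<\theta_d=k$.

\begin{lemma}\label{bottom}
If $0\leq l\leq\delta-2$, then $\theta_l$ is an eigenvalue of $\Gamma$.
\end{lemma}

\begin{proof}
For $t<\delta$, a $t$-flat contains at most one codeword, so \eqref{flatsum} gives $\sum_j\mu(\theta_j)\qbinom jt=\qbinom dtq^{-tn}$. The number $\qbinom jl-[l+1]\qbinom j{l+1}$ is zero for $j<l$ and equals $\qbinom jl(1-[j-l])$ for $j\geq l$. It is therefore $1$ for $j=l$ and at most $0$ otherwise. Consequently
\[
\mu(\theta_l)\geq\qbinom dlq^{-ln}\left(1-\frac{[d-l]}{q^n}\right)>0.\qedhere
\]
\end{proof}

For $t=1$, the next lemma is the familiar fact that a completely regular code having the least eigenvalue of the graph splits Delsarte cliques in fixed proportions; see Mogilnykh and Vorob'ev \cite{mv}. For general $t$ it rests on the fact that flats are extremal for width and dual width, in the sense of \cite{bgkm}.

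\begin{lemma}\label{flats}
Let $t<\delta$, and let $Y$ and $Y'$ be $t$-flats at the same distance $j$ from $\Gamma$. Then $|Y\cap\Gamma_i|=|Y'\cap\Gamma_i|$ for all $i$.
\end{lemma}

\begin{proof}
Let $g$ be the orthogonal projection of $\one_Y-\one_{Y'}$ onto $\Lambda$; we must show that $g=0$. Since $g$ is supported on $\Gamma_j\cup\dots\cup\Gamma_{j+t}$, we have $g=r(A)\one_\Gamma$ with $\deg r\leq j+t$. For $l<t$ and for $l=d$, the function $E_{\theta_l}\one_\Gamma\in\Lambda$ is nonzero (by Lemma~\ref{bottom} when $l<t$) and orthogonal to $\one_Y-\one_{Y'}$. Hence $r(\theta_l)=0$ for these $l$, and
\[
r=\pi r_1,\qquad\text{where}\quad\pi(X)=(k-X)\prod_{l<t}(X-\theta_l)\quad\text{and}\quad\deg r_1<j.
\]
The functions $g$ and $r_1(A)\one_\Gamma$ have disjoint supports, so $\sum_\theta\mu(\theta)\pi(\theta)r_1(\theta)^2=0$. As $\pi$ is non-negative on the spectrum, $r$ vanishes wherever $\mu$ is positive. Thus $g=0$.
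\end{proof}

\begin{theorem}\label{thmbil}
A completely regular code in $H_q(d,n)$ with at least two codewords has minimum distance at most $3$.
\end{theorem}

\begin{proof}
Suppose that $\delta\geq4$. After a translation we may assume that $0\in\Gamma$ and that the number $N_\delta$ of codewords of rank $\delta$ is positive. Let $j\in\{1,2\}$ and $t=\delta-2j$.

We claim that all $t$-flats at distance $j$ from $\Gamma$ are at distance $j$ from the same number of codewords, say $1+\lambda_j$. For $t=0$ this is Lemma~\ref{basic}(b). Let $t>0$. A codeword at distance $j$ from a $t$-flat $Y$ is at distance $j$ from exactly $q^{jt}$ vertices of $Y$. Since $2j<\delta$, distinct codewords give disjoint sets of vertices. The number of codewords in question is therefore $|Y\cap\Gamma_j|/q^{jt}$, and the claim follows from Lemma~\ref{flats}.

We compute $\lambda_j$ by counting the triples $(S,Z,M)$ in which $S$ has codimension $t$ in $V$, the map $Z:S\to W$ has rank $j$, and $M$ is a nonzero codeword with $\rank(M|_S-Z)=j$. Every nonzero codeword has rank at least $\delta-t=2j$ on $S$. So the flat determined by $(S,Z)$ is at distance $j$ from $\Gamma$, and each pair $(S,Z)$ occurs in $\lambda_j$ triples. On the other hand, in any triple $M|_S$ has rank $2j$, so $\rank M=\delta$ and $\ker M\leq S$. A map of rank $2j$ is an ordered sum of two maps of rank $j$ in $q^{j^2}\qbinom{2j}j$ ways. Hence
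\[
\lambda_j\qbinom dt\qbinom{d-t}j\prod_{i=0}^{j-1}(q^n-q^i)=N_\delta\qbinom\delta t q^{j^2}\qbinom{2j}j,
\]
that is,
\[
\lambda_j=N_\delta\,\frac{[\delta]!}{[d]!}\cdot\frac{q^{j^2}\,[d-\delta+j]!}{[j]!\prod_{i<j}(q^n-q^i)}>0.
\]
Put $s=d-\delta+2$. Comparing the values for $j=1$ and $j=2$ gives
\begin{equation}\label{div}
\lambda_2(q^2-1)(q^{n-1}-1)=\lambda_1q^2(q^s-1).
\end{equation}
Since $\delta\geq4$ we have $s<n-1$, so $h=\gcd(s,n-1)$ satisfies $n-1-h\geq s$. By \eqref{div}, $\lambda_1$ is divisible by $(q^{n-1}-1)/(q^h-1)$, and hence $\lambda_1\geq q^s$.

Finally, take $j=1$ and fix a pair $(S,Z)$, so that $\dim S=s$. The $1+\lambda_1$ codewords $M$ at distance $1$ from the flat give maps $M|_S-Z$ of rank one whose pairwise differences have rank at least two. Their kernels are thus distinct hyperplanes of $S$. Therefore $1+\lambda_1\leq[s]<q^s$, a contradiction.
\end{proof}

\section{Halved graphs and graphs of forms}\label{blocks}

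In Sections~\ref{blocks}--\ref{large} we take $n\geq4$, and $\Sigma$ is a graph of one of two types. It has \emph{type H} if it is a halved graph of a distance-regular graph with the intersection numbers of $D_n(q)$. It has \emph{type F} if it is $\Alt_n(q)$ or $\Quad_{n-1}(q)$; these two graphs have the same intersection numbers \cite{egawa}. In both types $D=\lfloor n/2\rfloor$. We call $\Sigma$ \emph{exceptional} if it has type F and $q=2$.

All constants implied by $O(\cdot)$ are absolute; in particular they do not depend on $q$. We write $a\asymp b$ if $a/b$ lies between two positive absolute constants.

\subsection{Parameters}

Put $R=[n]$, define $K$ by Table~\ref{params}, and let
\[
T=RI+(q+1)A,\qquad\Omega=RK=R+(q+1)k.
\]
We work with $T$ in place of $A$. Let $\xi_0<\dots<\xi_D=\Omega$ be its eigenvalues, and write $P_l,\mu_l,\mu_l^*$ for the corresponding values of $P,\mu,\mu^*$. From now on the eigenvalues of a code are those of $T|_\Lambda$. Let $\varepsilon=n-2D\in\{0,1\}$. The entries of Table~\ref{params}, and the multiplicities below, follow from \cite[Sections 9.4--9.6]{bcn}.

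\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
Type & $K$ & $(q+1)B_i$ & $(q+1)C_i$ & $\xi_l$, where $r=2l+\varepsilon$\\
\midrule
H & $[n]$ & $(R-[2i])(K-[2i+1])$ & $[2i][2i-1]$ & $q^{n-r}[r]^2$\\
F & $q^{n-1}$ & $(R-[2i])(K-q^{2i})$ & $[2i]\,q^{2i-2}$ & $q^{n-1}[r]$\\
\bottomrule
\end{tabular}
\caption{Parameters of the graphs of types H and F.}\label{params}
\end{table}

The table gives
\begin{equation}\label{xi}
\xi_l=\omega q^{2l}(1-q^{-2l-\varepsilon})^a\qquad\text{and hence}\qquad\xi_{l+1}\geq4\xi_l\geq0,
\end{equation}
where $a\in\{1,2\}$ and $\omega=q^{n+O(1)}$ do not depend on $l$. The multiplicity of $\xi_{D-j}$ is
\[
q^j\qbinom nj\frac{1+q^{n-2j}}{1+q^{n-j}}\prod_{i=1}^j\frac{1+q^{n-i}}{1+q^i}
\qquad\text{or}\qquad
q^{j(j-1)}\frac{\prod_{i=0}^{2j-1}(q^{n-i}-1)}{\prod_{i=1}^j(q^{2i}-1)}
\]
for type H or F respectively, except that the first expression must be halved when $2j=n$. Each of these is $\asymp q^{2jn-2j^2-j}$, and the number of vertices is $\asymp q^{n(n-1)/2}$. Therefore
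\begin{equation}\label{planch}
P_l\asymp q^{-2l^2+(1-2\varepsilon)l}.
\end{equation}

Put $m=2$ if $\Sigma$ is exceptional, and $m=q+1$ otherwise. Since $K=R$ for type H and $K>(q-1)R/q$ for type F, we have in all cases
\begin{equation}\label{mineq}
\frac q{q+1}\cdot\frac{qK}{m-1}\geq\frac R2.
\end{equation}

\subsection{Blocks}

\begin{proposition}\label{blockprop}
There is a family of cliques of $\Sigma$, called \emph{blocks}, with the following properties.
\begin{enumerate}[(a)]
\item Each block has $K$ vertices, each vertex lies in $R$ blocks, and each edge lies in $q+1$ blocks. Two distinct blocks share at most $m$ vertices.
\item For a vertex $x$, let $W_x$ be the $R\times k$ incidence matrix between the blocks through $x$ and the neighbours of $x$. Then the eigenvalues of $W_xW_x^{\top}$ on the vectors of sum zero are at most $K-1$.
\item Suppose that $\Sigma$ is exceptional. Then the blocks through $x$ and the neighbours of $x$ are the points and lines of a projective space over $\F_2$. Given three distinct vertices of a block, there are at most two further vertices $x$ of that block for which the three corresponding lines are coplanar.
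\end{enumerate}
\end{proposition}

\begin{proof}
If any two blocks through $x$ share exactly $m'$ vertices, then $W_xW_x^\top=(K-m')I+(m'-1)J$, where $J$ is the all-ones matrix, and (b) holds.

For type H, take the neighbourhoods of the vertices in the other half of the bipartite graph. That graph has valency $[n]$, and two of its vertices at distance two have $q+1$ common neighbours. So (a) and (b) hold, with $m'=q+1$.

For type F the family will be invariant under translations, so we describe the blocks through $0$. Let $V^*$ be the space of linear forms on the underlying vector space, and let $\ell$ run over representatives of its $1$-subspaces.

\smallskip\noindent\emph{Case 1: $\Sigma=\Alt_n(q)$.} Take the subgroups $\ell\wedge V^*$. Then (a) and (b) hold, with $m'=q$. For $q=2$ the projective space in (c) is that of $V^*$, and the forms belonging to three distinct concurrent coplanar lines sum to zero. So $x$ is determined by the three given vertices.

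\smallskip\noindent\emph{Case 2: $\Sigma=\Quad_{n-1}(q)$ with $q$ even.} Take the $1+q[n-1]=R$ subgroups
\[
Y_\infty=\{z^2\mid z\in V^*\},\qquad Y_{\ell,c}=\{\ell z+cz^2+\lambda\ell^2\mid z\in V^*,\ \lambda\in\F_q\}\quad(c\in\F_q),
\]
each of order $q^{n-1}$. A nonzero multiple of $\ell^2$ lies in $Y_\infty$ and in the $q$ subgroups $Y_{\ell,c}$. A form of rank two with polar form $\ell\wedge z$ lies in exactly one subgroup for each of the $q+1$ one-dimensional subspaces of $\langle\ell,z\rangle$. Moreover, $Y_{\ell,c}$ meets $Y_\infty$, and $Y_{\ell,c'}$ for $c'\neq c$, in $\langle\ell^2\rangle$, while for $\ell'\neq\ell$,
\[
Y_{\ell,c}\cap Y_{\ell',c'}=\{\lambda\ell\ell'+c\lambda^2\ell'^2+c'\lambda^2\ell^2\mid\lambda\in\F_q\}.
\]
Thus (a) and (b) hold, with $m'=q$.

If $q=2$, label $Y_\infty$ by $(0,1)\in V^*\oplus\F_2$ and $Y_{\ell,c}$ by $(\ell,c+1)$. The form $\ell\ell'+c\ell'^2+c'\ell^2$ lies in $Y_{\ell,c}$, $Y_{\ell',c'}$ and $Y_{\ell+\ell',1+c+c'}$. Hence the labels of the three blocks containing any given neighbour of $0$ sum to zero, and we obtain the projective space of $V^*\oplus\F_2$. Three forms of $Y_\infty$ belonging to distinct coplanar lines sum to $0$. For three such forms in $Y_{\ell,c}$ the polar forms sum to $0$, so the forms themselves sum to $0$ or $\ell^2$. This proves (c).

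\smallskip\noindent\emph{Case 3: $\Sigma=\Quad_{n-1}(q)$ with $q$ odd.} Let $Z$ be the set of the $q^{n-1}$ forms of rank at most one. The blocks are the translates of $Z$ and of the subgroups $\ell V^*$. Those through $0$ are the sets $\ell V^*$ and the sets $z+Z$ with $z\in Z$, so there are $[n-1]+q^{n-1}=R$ of them. A form of rank one, a hyperbolic form of rank two and an elliptic form of rank two lie in $1$, $2$ and $0$ of the subgroups $\ell V^*$, respectively. They are ordered sums of two elements of $Z$ in $q$, $q-1$ and $q+1$ ways, respectively. So each edge lies in $q+1$ blocks.

For $z=\lambda\ell^2\neq0$, let $\eta(z)=\pm1$ be the quadratic character of $\lambda$. If $z,z'\in Z$ are linearly independent, the count above shows that $z+Z$ and $z'+Z$ share $q-\eta(z)\eta(z')$ vertices. Any other two blocks through $0$ share $q$ vertices. (For $\ell V^*$ and $z+Z$, note that a form of rank at most one on $\ker\ell$ has $q$ extensions in $Z$.) This proves (a). Now regard $\eta$ as a vector indexed by the blocks through $0$, with entry zero at $Z$ and at each $\ell V^*$, and let $\eta_\ell$ be its part supported on the multiples of $\ell^2$. Then
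\[
W_0W_0^\top=(K-q)I+(q-1)J-\eta\eta^\top+\sum_\ell\eta_\ell\eta_\ell^\top.
\]
The vectors $\eta_\ell$ have disjoint supports and squared norm $q-1$, so (b) follows.
\end{proof}

By Proposition~\ref{blockprop}(a), every real function $g$ on the vertices satisfies
\begin{equation}\label{gram}
\langle Tg,g\rangle=\sum_{Y\text{ a block}}\Bigl(\sum_{x\in Y}g(x)\Bigr)^2.
\end{equation}

\section{An upper bound for the number of small eigenvalues}\label{cells}

In this section $\Gamma$ is any completely regular code in $\Sigma$, possibly with only one codeword, so the results also apply to the opposite code. Put
\[
\alpha_i=R+(q+1)a_i,\qquad\beta_i=(q+1)b_i,\qquad\gamma_i=(q+1)c_i,\qquad\sigma_i=\sqrt{\beta_i\gamma_{i+1}}.
\]
Then $\alpha_i+\beta_i+\gamma_i=\Omega$, and the tridiagonal matrix $T|_\Lambda$ has diagonal entries $\alpha_i$ and off-diagonal entries $\sigma_i$. It is positive semidefinite, so $\sigma_i^2\leq\alpha_i\alpha_{i+1}$. We also put
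\[
u_i=\Omega-\beta_i=\alpha_i+\gamma_i=R+(q+1)(k-b_i).
\]

\subsection{Two consecutive cells}

Fix $i<\rho$, and let $\B_i$ be the set of blocks meeting both $\Gamma_i$ and $\Gamma_{i+1}$. A block $Y\in\B_i$ has $t=t(Y)$ vertices in $\Gamma_i$, say, and its other $K-t$ vertices lie in $\Gamma_{i+1}$. The number $t$ may vary with $Y$, so we take averages. Counting edges between the two cells gives
\[
\sum_{Y\in\B_i}t(K-t)=|\Gamma_i|\beta_i=|\Gamma_{i+1}|\gamma_{i+1}.
\]
Let $\E$ denote the average over $\B_i$ with weights proportional to $t(K-t)$.

For $z\in\Gamma_{i+1}$, let $\Phi(z)$ be the set of blocks of $\B_i$ through $z$. Let $\varphi(z)=|\Phi(z)|$, and let $\bar\varphi$ be the mean of $\varphi(z)$ over $\Gamma_{i+1}$. Since $\sum_{Y\in\Phi(z)}t(Y)=\gamma_{i+1}$ for every $z$, we have
\begin{equation}\label{phibar}
\bar\varphi=\gamma_{i+1}\,\E\Bigl[\frac1t\Bigr]\qquad\text{and}\qquad
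\bar\varphi=\E\Bigl[\frac1{K-t}\sum_{z\in Y\cap\Gamma_{i+1}}\varphi(z)\Bigr].
\end{equation}
The next proof applies the usual eigenvalue bounds for expansion \cite{tanner} to the matrices $W_x$.

\begin{lemma}\label{growth}
We have $K\bar\varphi\geq u_i/2$ and $u_{i+1}\geq\min\{u_i,\Omega/2\}$.
\end{lemma}

\begin{proof}
Let $x\in\Gamma_i$, and let $U$ be the set of the $k-b_i$ neighbours of $x$ outside $\Gamma_{i+1}$. The matrix $W_x$ has row sums $K-1$ and column sums $q+1$. By Proposition~\ref{blockprop}(b),
\[
\|W_x\one_U\|^2\leq(q+1)(K-1)|U|^2/k+(K-1)|U|(1-|U|/k).
\]
Using $(q+1)k=R(K-1)$, we obtain
\[
\sum_{Y\in\B_i,\ x\in Y}(t-1)(K-t)=\sum_{Y\ni x}|Y\cap U|\,(K-1-|Y\cap U|)\geq\frac{q(K-1)|U|b_i}k=\frac{q|U|\beta_i}R.
\]
Summing over $x\in\Gamma_i$ gives $R\,\E[t]\geq R+q(k-b_i)\geq qu_i/(q+1)$.

If $Y\in\Phi(z)$, then each of the $t$ vertices of $Y\cap\Gamma_i$ lies with $z$ in $q$ further blocks, and each such block arises at most $m-1$ times. So $\varphi(z)\geq qt/(m-1)$. By \eqref{phibar} and \eqref{mineq}, it follows that $K\bar\varphi\geq qK\,\E[t]/(m-1)\geq u_i/2$.

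Now choose $z$ with $\varphi(z)\geq\bar\varphi$, and put $f=\varphi(z)/R$, so that $u_i/(2\Omega)\leq f\leq1$. The vector $W_z^\top\one_{\Phi(z)}$ is supported on the $k-b_{i+1}$ neighbours of $z$ outside $\Gamma_{i+2}$. Its entries sum to $fR(K-1)$, and by Proposition~\ref{blockprop}(b) its squared norm is at most $fR(K-1)(1+qf)$. The Cauchy--Schwarz inequality gives $k-b_{i+1}\geq fR(K-1)/(1+qf)$. Hence
\[
\frac{u_{i+1}}\Omega\geq\frac{(q+1)f}{1+qf}\geq\frac{3f}{1+2f}\geq\min\Bigl\{2f,\frac12\Bigr\},
\]
as required.
\end{proof}

We need a sharper estimate for $\bar\varphi$ when $t$ is usually small compared with $K$. Write $\tau=t/(K-t)$.

\begin{lemma}\label{spread}
Let $(\lambda,M)=(3,2)$ if $\Sigma$ is exceptional, and $(\lambda,M)=(q,q-1)$ otherwise. Then
\[
\bar\varphi\geq\E\Bigl[\frac{\lambda t}{1+M\tau}\Bigr].
\]
\end{lemma}

\begin{proof}
Suppose first that $\Sigma$ is not exceptional, and fix $Y\in\B_i$. Consider the pairs $(z,Y')$ in which $z\in Y\cap\Gamma_{i+1}$ and $Y'\neq Y$ is a block through $z$. Give such a pair the value $s=|Y'\cap Y\cap\Gamma_i|$. Any two vertices of $Y$ lie in $q$ blocks $Y'$, and a block with $s\geq2$ occurs in at most $q-1$ pairs. Summing over the pairs therefore gives
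\[
\sum s=qt(K-t),\qquad\sum s(s-1)\leq(q-1)qt^2.
\]
So the number of pairs with $s>0$ is at least $(\sum s)^2/\sum s^2\geq qt(K-t)/(1+(q-1)\tau)$. Each of these has $Y'\in\Phi(z)$, and the result follows from \eqref{phibar}.

Now let $\Sigma$ be exceptional, and fix $z\in\Gamma_{i+1}$. We view $\Phi(z)$ as a set of points in the projective space of Proposition~\ref{blockprop}(c). Join two of them if the line through them is a vertex of $\Gamma_i$; the third point of that line then also lies in $\Phi(z)$. In the resulting graph $Y$ has degree $2t(Y)$, and there are $\gamma_{i+1}$ edges. The ends of an edge $\{Y,Y'\}$ have at least $2t(Y)+2t(Y')-\varphi(z)$ common neighbours. So the number $\Theta$ of triangles satisfies
\[
3\Theta\geq4\sum_{Y\in\Phi(z)}t(Y)^2-\varphi(z)\gamma_{i+1}.
\]
Next, classify the triangles $\{Y,Y',Y''\}$ on a given point $Y$ by the third point of the line $Y'Y''$. Each third point arises from at most $t=t(Y)$ triangles, because the corresponding pairs $\{Y',Y''\}$ are disjoint. Let $\nu(z,Y)$ be the number of triangles for which the third point is joined to $Y$, so that $\nu(z,Y)\leq2t^2$. There are at most $t(\varphi(z)-2t)$ other triangles on $Y$. Summing over $Y$ and comparing with the lower bound for $3\Theta$ gives
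\begin{equation}\label{triangles}
\varphi(z)\gamma_{i+1}\geq\sum_{Y\in\Phi(z)}\Bigl(3t(Y)^2-\tfrac12\nu(z,Y)\Bigr).
\end{equation}
A triangle counted by $\nu(z,Y)$ determines three distinct coplanar lines through $Y$, all of which are vertices of $Y\cap\Gamma_i$. Each such triple of lines arises from at most $12$ triangles, since its plane has four lines missing $Y$. By Proposition~\ref{blockprop}(c), for fixed $Y$ we have $\sum_z\nu(z,Y)\leq24\binom t3\leq4t^3$. Summing \eqref{triangles} over $z$ now yields
\[
\bar\varphi\geq\E\bigl[t\,(3-\min\{1,2\tau\})\bigr]\geq\E\Bigl[\frac{3t}{1+2\tau}\Bigr].\qedhere
\]
\end{proof}

For $g\in\Lambda$, let $g_0,\dots,g_\rho$ be its coordinates in the orthonormal basis of Section~\ref{background}. Let $Q_i(g)$ be the contribution of the blocks in $\B_i$ to the sum \eqref{gram}.

\begin{lemma}\label{square}
If $u_{i+1}\leq\Omega/100$, then there is a number $\kappa_i\in[0,10/11]$ such that
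\[
Q_i(g)\geq\frac{u_i}3\,(g_{i+1}+\kappa_ig_i)^2\qquad\text{for all }g\in\Lambda.
\]
\end{lemma}

\begin{proof}
The form $Q_i$ is positive semidefinite and depends only on $g_i$ and $g_{i+1}$. The coefficient of $g_ig_{i+1}$ is $2\sigma_i$, and the coefficient of $g_{i+1}^2$ is
\[
w=\frac1{|\Gamma_{i+1}|}\sum_{Y\in\B_i}(K-t)^2=K\bar\varphi-\gamma_{i+1}.
\]
Completing the square gives $Q_i(g)\geq w(g_{i+1}+\sigma_ig_i/w)^2$. So it suffices to show that $w\geq11\sigma_i/10$ and $w\geq u_i/3$.

By Lemma~\ref{growth} we have $u_i\leq\Omega/100$. For $x\in\Gamma_i$ we have $\sum_{Y\ni x}|Y\cap\Gamma_i|=\alpha_i$. Hence $\sum_{Y\in\B_i}t^2\leq|\Gamma_i|\alpha_i$, and so $\E[\tau]\leq\alpha_i/\beta_i\leq1/99$. By \eqref{phibar}, Lemma~\ref{spread}, and the inequalities of Cauchy--Schwarz and Jensen,
\[
\frac{\bar\varphi^2}{\gamma_{i+1}}\geq\E\Bigl[\frac{\lambda t}{1+M\tau}\Bigr]\,\E\Bigl[\frac1t\Bigr]
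\geq\lambda\Bigl(\E\bigl[(1+M\tau)^{-1/2}\bigr]\Bigr)^2\geq\frac\lambda{1+M/99}.
\]
Thus $(K\bar\varphi)^2/(\Omega\gamma_{i+1})\geq(\lambda K/R)/(1+M/99)$. The last quantity is at least
\[
\frac q{1+(q-1)/99},\qquad\frac{q-1}{1+(q-1)/99},\qquad\frac{3/2}{1+2/99}
\]
for type H, for type F with $q\geq3$, and in the exceptional case, respectively. Each of these exceeds $(6/5)^2$, so $K\bar\varphi\geq\frac65\sqrt{\Omega\gamma_{i+1}}$. On the other hand $\gamma_{i+1}\leq u_{i+1}\leq\Omega/100$, so $\gamma_{i+1}\leq\frac1{10}\sqrt{\Omega\gamma_{i+1}}\leq K\bar\varphi/12$. Therefore
\[
w\geq\tfrac{11}{12}K\bar\varphi\geq\tfrac{11}{10}\sqrt{\Omega\gamma_{i+1}}\geq\tfrac{11}{10}\sigma_i,
\]
and Lemma~\ref{growth} gives $w\geq11u_i/24\geq u_i/3$.
\end{proof}

\subsection{Counting eigenvalues}

The bound in the following proposition does not involve the covering radius.

\begin{proposition}\label{count}
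Let $0\leq j\leq\rho$ and $X>0$, and suppose that $u_j\geq X$ and $\alpha_\rho\geq X$. Then at most $j+535$ eigenvalues of $\Gamma$ are less than $X/363$.
\end{proposition}

\begin{proof}
Put $u_i^*=\alpha_i+\beta_i$; this is the number $u_{\rho-i}$ of the opposite code. Let
\[
F=\{i\mid u_i\leq\Omega/100\},\qquad F^*=\{i\mid u_i^*\leq\Omega/100\}.
\]
These sets are disjoint, as $u_i+u_i^*\geq\Omega$. By Lemma~\ref{growth}, $F$ is a possibly empty initial segment of $\{0,\dots,\rho\}$, on which $u_i$ is non-decreasing. Similarly $F^*$ is a final segment.

We first bound the length of the interval between them. Suppose that $i$ and $i+1$ both lie in it, and that $\alpha_i,\alpha_{i+1}\leq\Omega/200$. Then $\beta_i,\gamma_{i+1}>\Omega/200$, contrary to $\sigma_i^2\leq\alpha_i\alpha_{i+1}$. Now $\sum_i\alpha_i$ is a sum of distinct eigenvalues $\xi_l$, so it is at most $4\Omega/3$ by \eqref{xi}. Hence at most $266$ of the $\alpha_i$ exceed $\Omega/200$, and the interval has at most $533$ elements.

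Let $I=\{i\in F\mid i>j\}$ and $I^*=F^*\setminus\{\rho\}$. The functions $g\in\Lambda$ with $g_i=0$ for all $i\notin I\cup I^*$ form a subspace of codimension at most $j+535$. Let $g$ lie in this subspace. If $I$ is non-empty then $g_j=0$, and Lemma~\ref{square} and the triangle inequality in $\ell^2$ give
\[
\sum_{i+1\in I}Q_i(g)\geq\frac X3\sum_{i+1\in I}(g_{i+1}+\kappa_ig_i)^2\geq\frac X3\Bigl(1-\frac{10}{11}\Bigr)^2\sum_{i\in I}g_i^2=\frac X{363}\sum_{i\in I}g_i^2.
\]
Since $u_\rho^*=\alpha_\rho\geq X$, the same argument applies to the opposite code with $0$ in place of $j$. It gives $\sum_{i\in I^*}Q_i(g)\geq(X/363)\sum_{i\in I^*}g_i^2$. No block is used twice, so \eqref{gram} yields $\langle Tg,g\rangle\geq(X/363)\|g\|^2$. The result follows from the minimax principle.
\end{proof}

\section{Codes with large minimum distance}\label{large}

In this section $\Gamma$ is a completely regular code in $\Sigma$ with $|\Gamma|\geq2$. We put $e=\lfloor(\delta-1)/2\rfloor$ and $N=2e$, so that $N<\delta\leq D$. \emph{We assume throughout that $e$ exceeds a sufficiently large absolute constant.} We show that $\Gamma$ has about $2e$ small eigenvalues, and then verify the hypotheses of Proposition~\ref{count} with $j=e+2$.

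The polynomial $\pi(X)=\prod_{l<N}(X-\xi_l)$ is non-negative on the spectrum of $T$. By Lemma~\ref{moments}, we may define
\[
S=\sum_l\mu_l\,\pi(\xi_l)=\sum_lP_l\,\pi(\xi_l).
\]
For $l\geq N$, \eqref{xi} and \eqref{planch} give $P_l\,\pi(\xi_l)\asymp\omega^Nq^{-2l^2+2lN+(1-2\varepsilon)l}$. This expression decreases by a factor of at least $2$ each time $l$ increases by one. Hence
\begin{equation}\label{S}
S\asymp P_N\,\pi(\xi_N)=q^{Nn+O(e)}.
\end{equation}

\subsection{The smallest eigenvalues and the last cell}

\begin{lemma}\label{weights}
For $0\leq l<N$ we have $\mu_l\asymp P_l$. In particular, $\xi_0,\dots,\xi_{N-1}$ are eigenvalues of $\Gamma$.
\end{lemma}

\begin{proof}
For $l\leq N$, let $G_l=\prod_{j\leq N,\,j\neq l}|\xi_l-\xi_j|$, so that $G_N=\pi(\xi_N)$. By \eqref{xi}, the ratio $|\xi_l-\xi_j|/\max\{\xi_l,\xi_j\}$ lies between $1-4^{-|l-j|}$ and $1$. It follows that
\begin{equation}\label{G}
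G_l\asymp(\omega q^{2l})^l\prod_{l<j\leq N}\omega q^{2j}=\omega^Nq^{N(N+1)}\,q^{l^2-l}.
\end{equation}
Let $l<N$, and apply Lemma~\ref{moments} to $\pi_l(X)=\pi(X)/(X-\xi_l)$. This gives
\[
(\mu_l-P_l)\,\pi_l(\xi_l)=\sum_{j\geq N}P_j\,\pi_l(\xi_j)-\sum_{j\geq N}\mu_j\,\pi_l(\xi_j).
\]
Each sum on the right lies between $0$ and $S/(\xi_N-\xi_l)$, so $|\mu_l-P_l|\leq S/G_l$. By \eqref{planch}, \eqref{S} and \eqref{G},
\[
\Bigl|\frac{\mu_l}{P_l}-1\Bigr|=O\Bigl(\frac{P_NG_N}{P_lG_l}\Bigr)=O\bigl(q^{-(N^2-l^2)}\bigr)=O(2^{-N}),
\]
and this is less than $1/2$ when $e$ is large.
\end{proof}

Since $\xi_D$ is also an eigenvalue of $\Gamma$, it follows that $\rho\geq N\geq e+2$.

\begin{lemma}\label{last}
There is an absolute positive integer $h$ such that $\alpha_\rho\geq\xi_{N-h}/2$.
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic polynomial of $T|_\Lambda$. By Lemma~\ref{weights}, its roots are $\xi_0,\dots,\xi_{N-1}$ together with some of the $\xi_j$ with $j\geq N$. As in \eqref{G}, for $l<N$ we have $|\chi'(\xi_l)|\asymp c\,q^{l^2-l}$, where $c>0$ depends on the code but not on $l$. Lemma~\ref{basic}(c), Lemma~\ref{weights} and \eqref{planch} then give
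\[
\mu_l^*\asymp c'\,q^{(1+2\varepsilon)l}\qquad(0\leq l<N),
\]
where $c'$ also does not depend on $l$. Since $\mu_{N-1}^*\leq1$, we conclude that $\mu_l^*=O(2^{l-N})$. So we can choose an absolute $h\geq1$ for which $\sum_{l<N-h}\mu_l^*\leq1/2$. Then $\alpha_\rho=\sum_l\mu_l^*\xi_l\geq\xi_{N-h}/2$.
\end{proof}

\subsection{The cells just beyond the packing radius}

For $i<e$ we have $b_i=B_i$, so Table~\ref{params} gives
\begin{equation}\label{early}
u_i=O(q^{n+2i})\qquad(i<e).
\end{equation}
The next lemma shows that $u_i$ then jumps, within three steps, from $q^{n+2e+O(1)}$ or less to at least $q^{n+4e-O(1)}$.

\begin{lemma}\label{jump}
We have $u_{e+2}>\xi_{N-1}$.
\end{lemma}

\begin{proof}
Suppose that $u_{e+2}\leq\xi_{N-1}$. As $\xi_{N-1}\leq\Omega/4$, Lemma~\ref{growth} gives
\begin{equation}\label{small}
u_0\leq u_1\leq\dots\leq u_{e+2}\leq\xi_{N-1}\leq\Omega/4.
\end{equation}

We claim that every vertex of $\Gamma_{e+1}$ is at distance $e+1$ from at least two codewords. By Lemma~\ref{basic}(b) it suffices to find one such vertex. If $\delta=2e+2$, take the midpoint of a shortest path between two codewords at distance $\delta$. Let $\delta=2e+1$, and suppose that the claim fails. The balls of radius $e$ about the codewords are disjoint; call a block \emph{mixed} if it meets two of them. A mixed block contains no vertex of $\Gamma_{e+1}$, so it is covered by the balls. Since $\delta=2e+1$, there is a mixed block $Y$. Choose $x\in Y$ whose ball contains at most $K/2$ vertices of $Y$, and note that $x\in\Gamma_e$. Each vertex of $Y$ outside that ball lies with $x$ in $q$ further blocks, all of them mixed. By \eqref{mineq}, $x$ therefore lies in at least $qK/(2(m-1))>R/4$ mixed blocks. Hence $\beta_e<3\Omega/4$, contrary to \eqref{small}. This proves the claim.

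Now let $H=\sum_l(\mu_l-P_l)\xi_l^{N+2}$. From each codeword there are $b_0\cdots b_e$ paths of length $e+1$ to $\Gamma_{e+1}$. By the claim, each extends in at least $C_1\cdots C_{e+1}$ ways to a walk of length $N+2$ ending at a different codeword. We have $\beta_i\geq3\Omega/4\geq q^{2n-3}$ for $i\leq e$, and $(q+1)C_i\geq q^{4i-3}$. So Lemma~\ref{moments} gives
\begin{equation}\label{lower}
H\geq\prod_{i=0}^e\beta_i\prod_{i=1}^{e+1}(q+1)C_i\geq q^{(N+2)n+2e^2-O(e)}.
\end{equation}

To bound $H$ from above, divide $X^{N+2}$ by $\pi(X)$. The quotient $r(X)$ is the complete homogeneous symmetric polynomial of degree two in $\xi_0,\dots,\xi_{N-1},X$. By \eqref{xi}, for $l\geq N$ we have $0\leq r(\xi_l)\leq(4\xi_l/3)^2\leq2\xi_l^2$. The remainder contributes nothing to $H$, by Lemma~\ref{moments}. Therefore $H\leq2\sum_l\mu_l\,\pi(\xi_l)\xi_l^2$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
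H^2\leq4S\sum_l\mu_l\,\pi(\xi_l)\xi_l^4\leq4S\sum_l\mu_l\,\xi_l^{N+4}.
\end{equation}
The last sum is the $(0,0)$-entry of $(T|_\Lambda)^{2e+4}$. It is a sum over at most $3^{2e+4}$ closed walks on $\{0,\dots,\rho\}$, each weighted by a product of entries $\alpha_i$ and $\sigma_i$. For $j\leq e+2$, the $j$th step from either end of such a walk involves only indices at most $j$. Its weight is at most $u_j$, by \eqref{small} and the inequalities $\alpha_i\leq u_i$ and $\sigma_i^2\leq\alpha_i\alpha_{i+1}$. We use \eqref{early} for $j<e$, and $u_j\leq\xi_{N-1}=q^{n+O(e)}$ for the three remaining values of $j$, to obtain
\begin{equation}\label{upper}
\sum_l\mu_l\,\xi_l^{N+4}\leq3^{2e+4}(u_1\cdots u_{e+2})^2\leq q^{(N+4)n+2e^2+O(e)}.
\end{equation}
On substituting \eqref{S}, \eqref{lower} and \eqref{upper} into \eqref{cs}, the terms involving $n$ cancel, leaving $4e^2\leq2e^2+O(e)$. This is false when $e$ is large.
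\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{proofmain}

Part (a) is Theorem~\ref{thmbil}. For part (b) we may assume that the diameter is at least $4$.

Suppose first that $\Sigma$ has type H or F, and that $e=\lfloor(\delta-1)/2\rfloor$ is large enough for Section~\ref{large} to apply. Put $L=2e-h$, with $h$ as in Lemma~\ref{last}; we may assume that $L\geq5$. By Lemmas~\ref{last} and~\ref{jump}, Proposition~\ref{count} applies with $j=e+2$ and $X=\xi_L/2$. So at most $e+537$ eigenvalues of $\Gamma$ are less than $\xi_L/726$. However $\xi_0,\dots,\xi_{L-5}$ are eigenvalues of $\Gamma$ by Lemma~\ref{weights}, and they are at most $\xi_L/1024$ by \eqref{xi}. Hence $2e-h-4\leq e+537$, and $\delta$ is bounded by an absolute constant.

It remains to consider a graph $\Sigma$ with the intersection numbers of $D_n(q)$. Such a graph is bipartite, with valency $k=[n]$ and eigenvalues $[n-j]-[j]$ for $0\leq j\leq n$ \cite[Theorem 9.4.3]{bcn}. Let $p$ be the prime dividing $q$. Then $k\equiv1\pmod p$, and every eigenvalue other than $\pm k$ is divisible by $p$.

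Suppose that $\delta\geq4$. Then $a_0=a_1=0$, $c_1=1$, $b_0=k$ and $b_1=k-1\equiv0\pmod p$. In the basis $\one_{\Gamma_0},\dots,\one_{\Gamma_\rho}$, the matrix of $A|_\Lambda$ is integral, and modulo $p$ it is block triangular with leading block $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So its characteristic polynomial is divisible by $X^2-1$ modulo $p$. If $-k$ were not a root, then by Lemma~\ref{basic}(a) this polynomial would be congruent to $(X-1)X^\rho$, which is impossible.

Thus $-k$ is an eigenvalue of $A|_\Lambda$. Its eigenfunction, which is $1$ on one half of $\Sigma$ and $-1$ on the other, is therefore constant on $\Gamma$. So $\Gamma$ lies in a halved graph $\Sigma'$ of $\Sigma$, where it has minimum distance $\delta/2$ and cells $\Gamma_0,\Gamma_2,\Gamma_4,\dots$. Adjacency in $\Sigma'$ is given by $(A^2-kI)/(q+1)$, which preserves $\Lambda$, so $\Gamma$ is completely regular in $\Sigma'$. Since $\Sigma'$ has type H, the first part of the argument bounds $\delta/2$ by an absolute constant. This completes the proof of Theorem~\ref{mainthm}.\qed

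\begin{thebibliography}{99}

\bibitem{bdip} J. Bamberg, A. Devillers, M. Ioppolo and C. E. Praeger, Codes and designs in Johnson graphs from symplectic actions on quadratic forms, arXiv:2202.06237 (2022).

\bibitem{brz} J. Borges, J. Rif\`a and V. A. Zinoviev, On non-antipodal binary completely regular codes, \emph{Discrete Math.} 308 (2008), 3508--3525.

\bibitem{brzsurvey} J. Borges, J. Rif\`a and V. A. Zinoviev, On completely regular codes, \emph{Probl. Inf. Transm.} 55 (2019), 1--45.

\bibitem{bcn} A. E. Brouwer, A. M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{bgkm} A. E. Brouwer, C. D. Godsil, J. H. Koolen and W. J. Martin, Width and dual width of subsets in polynomial association schemes, \emph{J. Combin. Theory Ser. A} 102 (2003), 255--271.

\bibitem{chi} L. Chihara, On the zeros of the Askey--Wilson polynomials, with applications to coding theory, \emph{SIAM J. Math. Anal.} 18 (1987), 191--207.

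\bibitem{del73} P. Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{del78} P. Delsarte, Bilinear forms over a finite field, with applications to coding theory, \emph{J. Combin. Theory Ser. A} 25 (1978), 226--241.

\bibitem{dye} R. H. Dye, Partitions and their stabilizers for line complexes and quadrics, \emph{Ann. Mat. Pura Appl.} 114 (1977), 173--194.

\bibitem{egawa} Y. Egawa, Association schemes of quadratic forms, \emph{J. Combin. Theory Ser. A} 38 (1985), 1--14.

\bibitem{ezz} T. Etzion, X. Zhang and W. Zhong, There are no nontrivial perfect codes in the Johnson scheme, arXiv:2609.23128 (2026).

\bibitem{hp} D. R. Hawtin and C. E. Praeger, Group actions on codes in graphs, arXiv:2407.09803 (2024).

\bibitem{lp} R. A. Liebler and C. E. Praeger, Neighbour-transitive codes in Johnson graphs, \emph{Des. Codes Cryptogr.} 73 (2014), 1--25.

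\bibitem{mz} W. J. Martin and X. J. Zhu, Anticodes for the Grassman and bilinear forms graphs, \emph{Des. Codes Cryptogr.} 6 (1995), 73--79.

\bibitem{mv} I. Yu. Mogilnykh and K. V. Vorob'ev, On completely regular codes with minimum eigenvalue in geometric graphs, arXiv:2210.11184 (2022).

\bibitem{neu} A. Neumaier, Completely regular codes, \emph{Discrete Math.} 106/107 (1992), 353--360.

\bibitem{tanner} R. M. Tanner, Explicit concentrators from generalized $N$-gons, \emph{SIAM J. Algebraic Discrete Methods} 5 (1984), 287--293.

\bibitem{zz} X. Zhang and W. Zhong, The last seven open radii for perfect codes in the Johnson scheme, arXiv:2609.23368 (2026).

\end{thebibliography}

\end{document}
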